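\documentclass[10pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic Volterra equations: the Markov property forces an exponential kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
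\noindent A stochastic Volterra equation with an exponential kernel reduces to a stochastic differential equation. We prove that no other kernel admits a Markov solution with nondegenerate noise, in two settings. In the first, the coefficients are merely measurable and the kernel satisfies a mild condition at the origin, which holds for all locally square-integrable completely monotone kernels. In the second, the diffusion coefficient is Lipschitz near one point and the kernel needs no regularity. Both results hold in every dimension and concern the time-inhomogeneous Markov property of a single weak solution in its own filtration. In the first setting we also determine which pairs of distinct drift and diffusion kernels admit a Markov solution.
\end{abstract}
{\small \textbf{Keywords:} stochastic Volterra equation; Markov property; measurable coefficients; absolute continuity.}

\section{Introduction}

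Stochastic Volterra equations (SVEs) describe random dynamics with memory and underlie most models of rough volatility. A standard example is the Volterra square-root process of \cite{ALP},
\begin{equation}\label{eq:CIR}
X_t=x_0+\int_0^tK(t-s)\,\kappa(\theta-X_s)\dd s+\sigma\int_0^tK(t-s)\sqrt{X_s}\dd B_s .
\end{equation}
It is a diffusion when $K(t)=c\,\mathrm e^{\lambda t}$, and one expects it to be non-Markov for every other kernel. Its conditional moments do involve integrals over the past. The difficulty is to rule out that these integrals are measurable functions of the present value.

We consider continuous weak solutions of the $\R^d$-valued equation
\begin{equation}\label{eq:SVE}
X_t=g(t)+\int_0^tK_b(t-s)\,b(s,X_s)\dd s+\int_0^tK_\sigma(t-s)\,\sigma(s,X_s)\dd B_s,\qquad t\in\R_+,
\end{equation}
where $B$ is an $m$-dimensional Brownian motion and $K_b,K_\sigma$ take values in $\R^{d\times d}$. Let $(\F^X_t)$ be the completed natural filtration of $X$. We call $X$ \emph{Markov at time $t$} if
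\begin{equation}\label{eq:Markov}
\E[f(X_T)\mid\F_t^X]=\E[f(X_T)\mid X_t]\quad\text{for all $T>t$ and all bounded Borel $f$},
\end{equation}
and \emph{Markov} if this holds for all $t$. The time-homogeneous Markov property implies \eqref{eq:Markov}, and so does the Markov property in any larger filtration.

The closest earlier results are due to Friesen, Gerhold and Wiedermann. In \cite{FGW1} they treat the time-homogeneous Markov property of a family of solutions indexed by the starting point. For affine equations they show, under nondegeneracy conditions, that it forces an exponential kernel. For scalar equations with H\"older coefficients they disprove it when the kernel behaves like $t^{H-1/2}$ at the origin with $H\ne\frac12$. In \cite{FGW2} they disprove the time-inhomogeneous property, in the filtration of $(X,B)$, for H\"older coefficients and a broad class of kernels. That class is defined by nondegeneracy and balance conditions which leave out, for instance, sums of two exponentials. The necessity of the exponential form is expressly not addressed there.

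We prove this necessity. Suppose that $K_b=K_\sigma=K$ is not of the form $\mathrm e^{tA}K_0$, and that it acts without delay, which for $d=1$ means that $K$ does not vanish identically near $0$.
\begin{itemize}
\item Let $b,\sigma$ be \emph{measurable} with linear growth, and let $K$ be tame in the sense of Definition~\ref{def:tame}. Then \eqref{eq:Markov} fails at almost every time $t$ at which $\sigma\sigma^\top(t,X_t)$ is invertible with positive probability (Theorem~\ref{thm:main}). Tameness only concerns the origin. For a scalar kernel it suffices to be positive and nonincreasing near $0$.
\item Let $K\in L^2_{\rm loc}$ be \emph{arbitrary}. Then \eqref{eq:Markov} fails at every time $t$ such that $\sigma$ is Lipschitz in space and uniformly elliptic near $(t,x_*)$, for some $x_*$ in the support of the law of $X_t$ (Theorem~\ref{thm:lip}). The drift may still be measurable.
\end{itemize}
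Theorem~\ref{thm:main} also covers $K_b\neq K_\sigma$. With Proposition~\ref{prop:converse}, it shows that a tame pair admits a Markov solution with nondegenerate noise if and only if
\begin{equation}\label{eq:relation}
K_\sigma(t)=K_0+\int_0^t\big(K_\sigma(s)\Lambda+K_b(s)\Gamma\big)\dd s\quad\text{a.e., for some $K_0,\Lambda,\Gamma\in\R^{d\times d}$ with $\det K_0\ne0$.}
\end{equation}

We follow \cite{FGW2} in building auxiliary processes from time shifts of the kernels and setting their dependence on $X_t$ against an absolute continuity result. There are two main new ingredients. The first is a choice of smooth auxiliary kernels with prescribed vanishing order at the origin. The only obstruction to this choice is a differential equation for $K_\sigma$, which is the source of \eqref{eq:relation}. The second is Theorem~\ref{thm:density}, which gives absolute continuity at almost every time, uniformly over small scales, for a measurable diffusion coefficient.

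The density results for Volterra processes in \cite{F,FGW2} need H\"older regularity. Without it, absolute continuity at almost every time follows for the constant kernel from Krylov's estimate \cite{Kr}, and exceptional times do occur \cite{FK}. Quantitative estimates for kinetic It\^o processes, which correspond to the kernel $(1,t)^\top$, were obtained recently in \cite{HZ,LMM}; the proof in \cite{HZ} also uses Gaussian regularisation. Our argument is related to the entropy bounds for martingales in \cite{EMZ}, with an adapted reference covariance in place of a deterministic one.

\subsubsection*{Notation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $\le$ for the usual order on symmetric matrices, $*$ for convolution on $\R_+=[0,\infty)$, and $Jf(t)=\int_0^tf(s)\dd s$. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on the scale.

\subsubsection*{Structure of the work}
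Section~\ref{sec:aux} constructs the auxiliary processes, and Section~\ref{sec:density} proves the absolute continuity theorem. Measurable coefficients are treated in Section~\ref{sec:main} and arbitrary kernels in Section~\ref{sec:lip}.

\section{Consequences of the Markov property}\label{sec:aux}

\subsection{Functionals determined by the present value}

The following conditions are in force throughout.

\begin{assumption}\label{ass}
The coefficients $b,\sigma$ are Borel and of linear growth in $x$, locally uniformly in $t$. The process $X$ is a continuous weak solution of \eqref{eq:SVE} on a space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. The curve $g$ is continuous and $X_0$-measurable, and $\E|g(t)|^2$ is locally bounded. Finally, $K_b\in L^1_{\rm loc}$, $K_\sigma\in L^2_{\rm loc}$, and
\[
{\det}_*K_\sigma:=\sum_{\pi}\mathrm{sgn}(\pi)\,(K_\sigma)_{1\pi(1)}*\dots*(K_\sigma)_{d\pi(d)}
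\]
does not vanish a.e.\ on any interval $(0,h)$. The sum runs over the permutations of $\{1,\dots,d\}$.
\end{assumption}

The last condition excludes delays. It cannot be omitted, since $K_\sigma=\1_{[1,\infty)}$ produces the Markov process $B_{(t-1)^+}$. We recall Titchmarsh's theorem \cite{Ti}: if $f_1,f_2\in L^1(0,t)$ and $f_1*f_2=0$ a.e.\ on $(0,t)$, then $f_i=0$ a.e.\ on $(0,t_i)$ with $t_1+t_2\ge t$. For a diagonal kernel, the condition therefore says that no diagonal entry vanishes near $0$. It also holds if $K_\sigma(0+)$ exists and is invertible, because then $\det_*K_\sigma(t)\sim\det K_\sigma(0+)\,t^{d-1}/(d-1)!$. Since $\det_*$ is multilinear and alternating, the condition implies that the rows of $K_\sigma$ are linearly independent on every $(0,h)$, and so are its columns.

Write $b_t=b(t,X_t)$, $\sigma_t=\sigma(t,X_t)$, $a_t=\sigma_t\sigma_t^\top$ and $M_t=\int_0^t\sigma_s\dd B_s$. These processes have locally bounded paths. Stopping and the Volterra--Gronwall inequality show, as in \cite[Lemma~3.1]{ALP}, that $\E|X_t|^2$ is locally bounded. Hence so are $\E|b_t|^2$ and $\E|\sigma_t|^2$. We use the forward curve (see e.g.\ \cite{AE})
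\[
\Theta_t(T)=g(T)+\int_0^tK_b(T-s)b_s\dd s+\int_0^tK_\sigma(T-s)\dd M_s,\qquad T\ge t.
\]
For $\psi\in C_c^\infty((0,\infty);\R^d)$ define row vectors
\[
k_b^\psi(r)=\int_0^\infty\psi(u)^\top K_b(u+r)\dd u,\qquad k_\sigma^\psi(r)=\int_0^\infty\psi(u)^\top K_\sigma(u+r)\dd u .
\]
They are smooth on $\R_+$, and differentiation in $r$ replaces $\psi$ by $-\psi'$. By the stochastic Fubini theorem,
\begin{equation}\label{eq:Z}
Z_t^\psi:=\int_0^\infty\psi(u)^\top\Theta_t(t+u)\dd u=z_t^\psi+\int_0^tk_b^\psi(t-s)b_s\dd s+\int_0^tk^\psi_\sigma(t-s)\dd M_s,
\end{equation}
where $z_t^\psi$ is $X_0$-measurable.

\begin{lemma}\label{lem:graph}
If $X$ is Markov at time $t$, then each $Z_t^\psi$ is a.s.\ equal to a Borel function of $X_t$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:SVE} gives $K_\sigma*M=J(X-g-K_b*b)$. The continuous map $z\mapsto K_\sigma*z$ is injective on $C([0,t];\R^d)$. Indeed, if $K_\sigma*z=0$, then Cramer's rule in the convolution algebra gives $(\det_*K_\sigma)*z=0$, and Titchmarsh's theorem gives $z=0$. By the Lusin--Souslin theorem the inverse map is Borel. Thus $M|_{[0,t]}$ is $\F_t^X$-measurable, and so is $Z^\psi_t$, by integration by parts in \eqref{eq:Z}.

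Let $\zeta=Z_t^\psi-\E[Z^\psi_t\mid X_t]\in L^2(\F^X_t)$. By \eqref{eq:Markov}, $\zeta$ is orthogonal to every square-integrable function of $X_s$, for each $s>t$. It is also orthogonal to square-integrable It\^o integrals over $[t,T]$. Since
\[
\Theta_t(T)=X_T-\int_t^TK_b(T-s)b(s,X_s)\dd s-\int_t^TK_\sigma(T-s)\dd M_s,
\]
we get $\E[\zeta\,\Theta_t(T)]=0$ for all $T>t$. Hence $\E[\zeta^2]=\E[\zeta Z_t^\psi]=0$.
\end{proof}

\subsection{Auxiliary kernels with prescribed vanishing order}

For $l\ge0$ consider the vector space
\[
E_l=\Big\{(k_\sigma^\psi)^{(l)}(0)\ :\ (k_\sigma^\psi)^{(i)}(0)=(k_b^\psi)^{(i)}(0)=0\text{ for all }i<l\Big\}\subseteq\R^{1\times d}.
\]

\begin{lemma}\label{lem:flag}
We have $\R^{1\times d}=E_0\supseteq E_1\supseteq\cdots$. If $l\ge1$ and $w\in\R^d$ satisfies $ew=0$ for all $e\in E_l$, then there are an $\R^d$-valued polynomial $p$ of degree less than $l$ and vectors $\alpha_i,\gamma_i\in\R^d$ with
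\begin{equation}\label{eq:ode}
K_\sigma w=p+\sum_{i=1}^lJ^i(K_\sigma\alpha_i+K_b\gamma_i)\quad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\psi$ by $-\psi'$ shows that $E_{l+1}\subseteq E_l$. If $E_0$ annihilates $w$, then $K_\sigma w=0$ a.e., and so $w=0$. Next, $(k_\sigma^\psi)^{(i)}(0)w$ is the value at $\psi$ of the distribution $K_\sigma^{(i)}w$ on $(0,\infty)$, and likewise for $K_b$. By hypothesis, $K_\sigma^{(l)}w$ vanishes on the common null space of the finitely many columns of $K_\sigma^{(i)}$ and $K_b^{(i)}$, $i<l$. It is therefore a linear combination of these columns. Integrating $l$ times gives \eqref{eq:ode}.
\end{proof}

Fix $q\ge1$. For each $l<q$ and each $e$ in a basis of $E_l$, choose $\psi$ such that
\[
k_\sigma^\psi(r)=r^le+O(r^{l+1}),\qquad k_b^\psi(r)=O(r^l)\qquad(r\searrow0).
\]
Stack the corresponding $Z^\psi$ into a process $Z$, and the rows $k_b^\psi(r)$, $k^\psi_\sigma(r)$, $r^le$ into matrices $k_b(r)$, $k_\sigma(r)$, $\Pi(r)$. We call $Z$ the \emph{auxiliary process of order $q$}. Let $S_h$ be the diagonal matrix with the corresponding entries $h^{l+1/2}$. Then $Z$ has dimension $N_q$ and $\det S_h^2=h^{Q_q}$, where
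\[
N_q=\sum_{l<q}\dim E_l\ge d,\qquad Q_q=\sum_{l<q}(2l+1)\dim E_l .
\]
By Taylor's formula, as $h\searrow0$,
\begin{equation}\label{eq:taylor}
\sqrt h\,S_h^{-1}k_\sigma(h\,\cdot)\longrightarrow\Pi\ \text{ in }C^1([0,1]),\qquad\sup_{r\le h}\sqrt h\,|S_h^{-1}k_b(r)|=O(1).
\end{equation}
The rows of $\Pi$ are linearly independent. Hence there are $c_1,c_2>0$ such that, for small $h$,
\begin{equation}\label{eq:gram}
c_1S_h^2\le\int_0^hk_\sigma(r)k_\sigma(r)^\top\dd r\le c_2S_h^2,
\end{equation}
and the same bounds hold with $\Pi$ in place of $k_\sigma$.

\section{Absolute continuity at almost every time}\label{sec:density}

Both $X$ and the auxiliary processes have the form
\begin{equation}\label{eq:Y}
Y_t=y_t+\int_0^t\kappa_b(t-s)b_s\dd s+\int_0^t\kappa_\sigma(t-s)\dd M_s,
\end{equation}
where $y_t$ is $\F_0$-measurable and $\kappa_b\in L^1_{\rm loc}$, $\kappa_\sigma\in L^2_{\rm loc}$ take values in $\R^{N\times d}$. In this section we only use that $b_s$ and $\sigma_s$ are progressively measurable with locally bounded paths.

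\begin{definition}\label{def:tame}
The pair $(\kappa_b,\kappa_\sigma)$ is \emph{tame} if there are $c>0$ and scales $h_0\le1$, $0<h_{j+1}\le h_j/2$, such that the matrices $G_j=\int_0^{h_j}\kappa_\sigma\kappa_\sigma^\top\dd r$ are positive definite and
\begin{enumerate}
\item[(T1)] $c\,G_j\le G_{j+1}\le\frac12G_j$ for all $j$;
\item[(T2)] $\sum_j\big(\int_0^{h_j}|G_j^{-1/2}\kappa_b(r)|\dd r\big)^2<\infty$;
\item[(T3)] the total variation of $G_j^{-1/2}\kappa_\sigma$ on $I_j:=(h_{j+1},h_j]$ is $\lesssim h_{j+1}^{-1/2}$.
\end{enumerate}
A single kernel $\kappa$ is tame if $(\kappa,\kappa)$ is.
\end{definition}

The rows of $G_j^{-1/2}\kappa_\sigma$ are orthonormal in $L^2(0,h_j)$. So (T2) is automatic when $\kappa_b=\kappa_\sigma$, by the Cauchy--Schwarz inequality. Examples are given in Section~\ref{sec:main}.

The noise arriving after time $t-h_n$ should spread $Y_t$ over a volume of order $\sqrt{\det G_n}$. The next theorem says that no set of much smaller volume, chosen at time $t-h_n$, can capture $Y_t$.

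\begin{theorem}\label{thm:density}
Let $(\kappa_b,\kappa_\sigma)$ be tame. Then almost every $t>0$ has the following property. For large $n$, let $\mathcal A_n$ be a Borel subset of $\R^N$ selected in an $\F_{t-h_n}$-measurable way from a countable family. If $\Leb(\mathcal A_n)\le\eta_n\sqrt{\det G_n}$ with deterministic $\eta_n\to0$, then
\[
\lim_{n\to\infty}\P[Y_t\in\mathcal A_n,\ \det a_t>0]=0 .
\]
In particular, $\P[Y_t\in\cdot\,,\ \det a_t>0]$ is absolutely continuous.
\end{theorem}

The proof passes from one scale to the next by means of a Gaussian inequality. For a matrix $U\ge0$, let $P_U$ denote convolution with the normal law $\mathcal N(0,U)$. Given $0\le\varphi\in C_c^\infty(\R^N)$, put
\[
F(x,U,W)=P_U\big(\log P_W\mathrm e^\varphi\big)(x),\qquad U,W\ge0.
\]
This function is continuous, bounded and nonnegative, and $F(x,0,0)=\varphi(x)$. For $U>0$ it is smooth in $(x,U)$ and satisfies $\partial_UF=\frac12\nabla_x^2F$.

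\begin{lemma}\label{lem:gauss}
Let $U,W\ge0$, $\Delta>0$ and $x,\beta\in\R^N$. If $\mathcal E$ is symmetric and $|\Delta^{-1/2}\mathcal E\Delta^{-1/2}|\le\frac12$, then
\[
F(x+\beta,U+\Delta+\mathcal E,W)\le F(x,U,W+\Delta)+\tfrac12|\Delta^{-1/2}\beta|^2+\tfrac12|\Delta^{-1/2}\mathcal E\Delta^{-1/2}|^2 .
\]
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the eigenvalues of $\Delta^{-1/2}\mathcal E\Delta^{-1/2}$. The relative entropy of $\nu=\mathcal N(\beta,\Delta+\mathcal E)$ with respect to $\mu=\mathcal N(0,\Delta)$ is
\[
\mathrm{Ent}(\nu|\mu)=\tfrac12|\Delta^{-1/2}\beta|^2+\tfrac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big),
\]
and $\lambda-\log(1+\lambda)\le\lambda^2$ for $|\lambda|\le\frac12$. Jensen's inequality gives $\int\log f\dd\nu\le\log\int f\dd\mu+\mathrm{Ent}(\nu|\mu)$. Take $f=(P_W\mathrm e^\varphi)(x+\cdot)$ and apply $P_U$ in the variable $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
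Extend $a$ and $b$ by zero to negative times. For $t>0$ and $j\ge1$ put $t_j=t-h_j$ and
\begin{align*}
\bar a_j&=\frac1{|I_{j-1}|}\int_{I_{j-1}}a_{t-r}\dd r,& V_j&=\int_0^{h_j}\kappa_\sigma(r)\,\bar a_j\,\kappa_\sigma(r)^\top\dd r,\\
\beta_j&=\int_{I_j}\kappa_b(r)b_{t-r}\dd r,& C_j&=\int_{I_j}\kappa_\sigma(r)\,a_{t-r}\,\kappa_\sigma(r)^\top\dd r .
\end{align*}
Thus $V_j$ is a forecast, made at time $t_j$, of the quadratic variation still to come. Its revision at time $t_{j+1}$ is $\mathcal E_j=V_{j+1}+C_j-V_j$. Set
\[
\varepsilon_j^2=|G_j^{-1/2}\beta_j|^2+|G_j^{-1/2}\mathcal E_jG_j^{-1/2}|^2 .
\]

\textit{Step 1.} We show that for almost every $t$, almost surely,
\begin{equation}\label{eq:good}
\bar a_j\longrightarrow a_t\qquad\text{and}\qquad\sum_j\varepsilon_j^2<\infty .
\end{equation}
By Fubini's theorem we may fix $\omega$ and $T$ and consider almost every $t\le T$. We may then replace $a$ by the bounded function $a\1_{[0,T]}$. Since $|I_j|\ge h_j/2\ge h_{j+1}$, the first claim holds at every Lebesgue point of $a$. The terms containing $\beta_j$ are summable by (T2).

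For the remaining terms we use the classical Fourier method for square functions, cf.\ \cite{DR}. As a function of $t$, each entry of $G_j^{-1/2}\mathcal E_jG_j^{-1/2}$ is a sum of $d^2$ convolutions of an entry of $a$ with a function of the form
\[
\mu_j=w\1_{I_j}+\Big(\int_0^{h_{j+1}}w\dd r\Big)\frac{\1_{I_j}}{|I_j|}-\Big(\int_0^{h_j}w\dd r\Big)\frac{\1_{I_{j-1}}}{|I_{j-1}|},
\]
where $w$ is a product of two entries of $G_j^{-1/2}\kappa_\sigma$. We have $\int_0^{h_j}|w|\dd r\le1$. So $\|\mu_j\|_{L^1}\le3$, and $\mu_j$ has integral zero and support in $[0,h_{j-1}]$. From $\int_{I_j}|G_j^{-1/2}\kappa_\sigma|^2\dd r\le N$ and (T3) we get $\sup_{I_j}|G_j^{-1/2}\kappa_\sigma|\lesssim h_{j+1}^{-1/2}$. Hence the total variation of the function $\mu_j$ on $\R$ is $\lesssim h_{j+1}^{-1}$. These facts give
\[
|\widehat\mu_j(\xi)|\lesssim\min\big\{1,\ h_{j-1}|\xi|,\ (h_{j+1}|\xi|)^{-1}\big\}.
\]
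As $h_{j+1}\le h_j/2$, at most two indices satisfy $h_{j+1}<1/|\xi|<h_{j-1}$, and the other indices contribute two geometric series. Thus $\sum_j|\widehat\mu_j(\xi)|^2$ is bounded in $\xi$. Plancherel's theorem yields
\[
\int_0^T\sum_j|G_j^{-1/2}\mathcal E_jG_j^{-1/2}|^2\dd t\lesssim\int_0^T|a_t|^2\dd t<\infty,
\]
which proves \eqref{eq:good}. Fix such a $t$ from now on.

\textit{Step 2.} Fix $\delta\in(0,1)$ and $n\ge1$ with $t_n>0$. For $j\ge n$ define the decreasing events
\[
\Omega_j=\Big\{\bar a_i\ge\tfrac{2\delta}c\,\id\ \text{ for }n\le i\le j,\quad\sum_{i=n}^{j-1}\varepsilon_i^2\le\tfrac{\delta^2}{16}\Big\}\in\F_{t_j},
\]
and let $\Omega(n,\delta)$ be their intersection. Let $Y^j$ be the right-hand side of \eqref{eq:Y} with both integrals restricted to $[0,t_j]$. Put $W_j=\delta G_j$ and $U_j=V_j-W_j$. On $\Omega_j$ we have $U_j\ge3\delta G_j$, because $c\le\frac12$. Define $F_j=F(Y^j,U_j,W_j)$ on $\Omega_j$ and $F_j=0$ elsewhere. We claim that
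\begin{equation}\label{eq:super}
\E[F_{j+1}\mid\F_{t_j}]\le F_j+2\delta^{-2}\,\E[\1_{\Omega_{j+1}}\varepsilon_j^2\mid\F_{t_j}].
\end{equation}

On $\Omega_{j+1}$, condition (T1) gives $V_{j+1}\ge2\delta G_j$, while $\mathcal E_j\le\frac\delta4G_j$. Therefore
\begin{equation}\label{eq:room}
U_j-C_j=V_{j+1}-\mathcal E_j-\delta G_j\ge\tfrac34\delta G_j\quad\text{on }\Omega_{j+1}.
\end{equation}
For $s\in[t_j,t_{j+1}]$ let $L_s=\int_{t_j}^s\kappa_\sigma(t-u)\dd M_u$, so that $\langle L\rangle_{t_{j+1}}=C_j$ and $Y^{j+1}=Y^j+L_{t_{j+1}}+\beta_j$. On $\Omega_j$ consider the process $F(Y^j+L_s,U_j-\langle L\rangle_s,W_j)$, stopped when $U_j-\langle L\rangle_s-\frac\delta2G_j$ ceases to be positive definite. By It\^o's formula and $\partial_UF=\frac12\nabla_x^2F$, it is a bounded nonnegative martingale. By \eqref{eq:room} it is not stopped on $\Omega_{j+1}$. Hence
\begin{equation}\label{eq:ito}
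\E\big[\1_{\Omega_{j+1}}F(Y^{j+1}-\beta_j,U_j-C_j,W_j)\,\big|\,\F_{t_j}\big]\le F_j .
\end{equation}
Next, $\Delta:=W_j-W_{j+1}\ge\frac\delta2G_j$ by (T1), and $U_{j+1}=(U_j-C_j)+\Delta+\mathcal E_j$. On $\Omega_{j+1}$ we have $|\Delta^{-1/2}\mathcal E_j\Delta^{-1/2}|\le2\varepsilon_j/\delta\le\frac12$. There Lemma~\ref{lem:gauss} gives
\[
F_{j+1}\le F(Y^{j+1}-\beta_j,U_j-C_j,W_j)+2\delta^{-2}\varepsilon_j^2 .
\]
Together with \eqref{eq:ito}, this proves \eqref{eq:super}.

\textit{Step 3.} By construction, $\sum_{j\ge n}\1_{\Omega_{j+1}}\varepsilon_j^2\le\delta^2/16$. On $\Omega(n,\delta)$ we have $F_j\to\varphi(Y_t)$ a.s., because $Y^j\to Y_t$ and $U_j,W_j\to0$. Summing \eqref{eq:super} and using Fatou's lemma, we obtain
\[
\E\big[\1_{\Omega(n,\delta)}\varphi(Y_t)\,\big|\,\F_{t_n}\big]\le1+F_n .
\]
On $\Omega_n$, Jensen's inequality and $V_n\ge\delta G_n$ give
\[
F_n\le\log\big(P_{V_n}\mathrm e^\varphi\big)(Y^n)\le\log\Big(1+\det(\delta G_n)^{-1/2}\int_{\R^N}(\mathrm e^{\varphi}-1)\dd x\Big).
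\]
Let $\varphi$ increase to $\lambda\1_{\mathcal A}$, where $\lambda>0$ and $\mathcal A$ is open. Then
\[
\lambda\,\P\big[\Omega(n,\delta),\ Y_t\in\mathcal A\,\big|\,\F_{t_n}\big]\le1+\log\Big(1+\mathrm e^\lambda\delta^{-N/2}\frac{\Leb(\mathcal A)}{\sqrt{\det G_n}}\Big).
\]
This extends to Borel sets by outer regularity, and to $\mathcal A_n$ by splitting according to its countably many values. Letting $n\to\infty$ and then $\lambda\to\infty$ shows that $\P[\Omega(n,\delta),\,Y_t\in\mathcal A_n]\to0$. By \eqref{eq:good}, $\1_{\Omega(n,\delta)}\to1$ a.s.\ on $\{a_t>\frac{2\delta}c\,\id\}$. The first assertion follows as $\delta\searrow0$. For the second, let $\mathcal A_n$ be a fixed null set.
\end{proof}

\begin{remark}\label{rem:holder}
Condition (T3) and the exceptional times enter only in Step~1. Suppose that $a$ has locally $\alpha$-H\"older paths for some $\alpha>0$. Then the convolutions with $\mu_j$ are $O(h_{j-1}^\alpha)$ at every $t>0$. In this case Theorem~\ref{thm:density} and Theorem~\ref{thm:main} below hold without (T3) and without exceptional times.
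\end{remark}

\section{Characterisation for measurable coefficients}\label{sec:main}

The noise is nondegenerate with positive probability at the times in
\[
\mathcal T=\{t>0:\ \P[\det a_t>0]>0\}.
\]
For $d=1$, this set has positive measure unless $M\equiv0$. If $\sigma$ is continuous, then $\mathcal T$ is open, so it has positive measure as soon as it is nonempty. We can now state the first main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $(K_b,K_\sigma)$ be tame. If the kernels do not satisfy \eqref{eq:relation}, then for almost every $t\in\mathcal T$ the process $X$ is not Markov at time $t$.
\end{theorem}
\begin{proof}
\textit{Step 1.} The pair $(k_b,k_\sigma)$ of the auxiliary process of order $q$ is tame. To see this, take geometric scales with a small first term and ratio $\theta=c_1/(2c_2)$. Since $\theta^{2q-1}S_h^2\le S_{\theta h}^2\le\theta S_h^2$, condition (T1) follows from \eqref{eq:gram}. By \eqref{eq:taylor}, $\int_0^h|S_h^{-1}k_b|\dd r\lesssim\sqrt h$, and the variation of $S_h^{-1}k_\sigma$ on $[0,h]$ is $\lesssim h^{-1/2}$. With \eqref{eq:gram}, this gives (T2) and (T3).

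Outside one null set of times, the conclusion of Theorem~\ref{thm:density} therefore holds for $X$ and for the auxiliary processes of all orders. Fix $t\in\mathcal T$ outside this set and suppose that $X$ is Markov at time $t$. We shall derive \eqref{eq:relation}. From now on, $h_n$, $G_n$ and $c$ refer to $(K_b,K_\sigma)$.

\textit{Step 2.} We claim that for every $q\ge1$,
\begin{equation}\label{eq:volume}
\det G_n\lesssim h_n^{Q_q}\qquad(n\to\infty).
\end{equation}
Let $Z$ be the auxiliary process of order $q$, and let $\Omega'=\{\det a_t>0\}$. By Lemma~\ref{lem:graph}, $Z_t=\phi(X_t)$ a.s.\ for a Borel map $\phi$. By Theorem~\ref{thm:density}, the laws of $X_t$ and $Z_t$ on $\Omega'$ have finite-valued Borel densities $p_X$ and $p_Z$. For large $\rho$, the set
\[
D=\{x:\ p_X(x)\ge1/\rho,\ p_Z(\phi(x))\le\rho\}
\]
satisfies $p_0:=\P[\Omega',\,X_t\in D]>0$. For every Borel set $R\subseteq\R^{N_q}$,
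\begin{equation}\label{eq:pullback}
\Leb\big(D\cap\phi^{-1}(R)\big)\le\rho\,\P\big[\Omega',\ Z_t\in R,\ p_Z(Z_t)\le\rho\big]\le\rho^2\,\Leb(R).
\end{equation}
Let $Z^n$ be obtained from $Z_t$ by restricting the last two integrals in \eqref{eq:Z} to $[0,t-h_n]$. By \eqref{eq:taylor} and the moment bounds, $S_{h_n}^{-1}(Z_t-Z^n)$ is bounded in $L^2(\Omega)$. Round $Z^n$ coordinatewise to a point $z_n$ of the lattice $S_{h_n}\mathbb Z^{N_q}$. For a sufficiently large fixed $\lambda$, the boxes $R_n=z_n+S_{h_n}[-\lambda,\lambda]^{N_q}$ satisfy $\P[Z_t\notin R_n]\le p_0/2$.

The sets $\mathcal A_n=D\cap\phi^{-1}(R_n)$ are selected in an $\F_{t-h_n}$-measurable way from a countable family. By the choice of $\lambda$ and by \eqref{eq:pullback},
\[
\P[\Omega',\,X_t\in\mathcal A_n]\ge p_0/2,\qquad\Leb(\mathcal A_n)\le\rho^2(2\lambda)^{N_q}h_n^{Q_q/2}.
\]
If \eqref{eq:volume} were false, then $h_n^{Q_q}/\det G_n$ would tend to zero along a subsequence. Replacing $\mathcal A_n$ by the empty set for all other $n$, we would contradict Theorem~\ref{thm:density} for $X$.

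\textit{Step 3.} By (T1), $\det G_n\ge c^{dn}\det G_0$, and $h_n\le2^{-n}$. So \eqref{eq:volume} implies $Q_q\le d\log_2(1/c)$ for all $q$. Consequently $E_q=\{0\}$ for some $q\ge1$, which we now fix.

Choose an orthonormal basis $w_1,\dots,w_d$ of $\R^d$ and integers $1\le l_i\le q$ such that $E_l=\mathrm{span}\{w_i^\top:l_i>l\}$ for all $l$. Then $E_{l_i}$ annihilates $w_i$. Insert \eqref{eq:ode} into $K_\sigma=\sum_i(K_\sigma w_i)w_i^\top$. The rows of the polynomial part are linear combinations of the functions $r^lw_i^\top$ with $l<l_i$, and hence of the rows of $\Pi$. Thus
\begin{equation}\label{eq:decomp}
K_\sigma=\Xi\,\Pi+\mathcal R,\qquad\mathcal R=\sum_{l=1}^{\max_il_i}J^l(K_\sigma\Lambda_l+K_b\Gamma_l),
\end{equation}
with constant matrices $\Xi\in\R^{d\times N_q}$ and $\Lambda_l,\Gamma_l\in\R^{d\times d}$.

\textit{Step 4.} By the Cauchy--Schwarz inequality and (T2),
\[
\sup_{r\le h_n}|G_n^{-1/2}\mathcal R(r)|\lesssim\int_0^{h_n}\big(|G_n^{-1/2}K_\sigma|+|G_n^{-1/2}K_b|\big)\dd r\longrightarrow0 .
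\]
Since the rows of $G_n^{-1/2}K_\sigma$ are orthonormal in $L^2(0,h_n)$, it follows that
\[
G_n^{-1/2}\,\Xi\Big(\int_0^{h_n}\Pi\,\Pi^\top\dd r\Big)\Xi^\top G_n^{-1/2}\longrightarrow\id .
\]
In particular, $\Xi$ has rank $d$. By \eqref{eq:gram} for $\Pi$ and the Cauchy--Binet formula,
\[
\det G_n\gtrsim\det\big(\Xi S_{h_n}^2\Xi^\top\big)\gtrsim h_n^{Q_q-(N_q-d)} .
\]
For the last bound, keep the term belonging to one nonzero $d\times d$ minor of $\Xi$. It omits $N_q-d$ diagonal entries of $S_{h_n}^2$, each of which is at most $h_n$.

Comparison with \eqref{eq:volume} gives $N_q=d$. Hence $E_1=\{0\}$ and all $l_i$ equal $1$. Then $K_0=\Xi\,\Pi$ is a constant invertible matrix, and \eqref{eq:decomp} is \eqref{eq:relation}.
\end{proof}

No further restriction on the kernels can be deduced from the Markov property.

\begin{proposition}\label{prop:converse}
Suppose that \eqref{eq:relation} holds, and let $\sigma:\R^d\to\R^{d\times m}$ be Lipschitz and $x_0\in\R^d$. Then \eqref{eq:SVE} has a Markov solution for $g(t)=K_\sigma(t)K_0^{-1}x_0$ and $b(x)=-\Gamma K_0^{-1}x$.
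\end{proposition}
\begin{proof}
We take the continuous version of $K_\sigma$. Let $X$ be the diffusion with $X_0=x_0$ and $\mathrm dX_t=K_0\Lambda K_0^{-1}X_t\dd t+K_0\sigma(X_t)\dd B_t$. Then $\mathrm dM_t=K_0^{-1}\mathrm dX_t-\Lambda K_0^{-1}X_t\dd t$, and integration by parts gives
\[
\int_0^tK_\sigma(t-s)\dd M_s=X_t-g(t)+\int_0^t(K_\sigma'-K_\sigma\Lambda)(t-s)\,K_0^{-1}X_s\dd s .
\]
Since $K_\sigma'-K_\sigma\Lambda=K_b\Gamma$, this is \eqref{eq:SVE}.
\end{proof}

\begin{corollary}\label{cor:one}
Let Assumption~\ref{ass} hold, let $K_b=K_\sigma=K$ be tame, and let $\mathcal T$ have positive measure. If $X$ is Markov, then $K(t)=\mathrm e^{tA}K_0$ a.e.\ for some matrix $A$ and some invertible $K_0$. Conversely, let $K$ have this form and let $g$ be deterministic. Then $X$ is Markov, provided that the martingale problem of
\begin{equation}\label{eq:SDE}
\mathrm d\xi_t=\big(A\xi_t+K_0b(t,g(t)+\xi_t)\big)\dd t+K_0\sigma(t,g(t)+\xi_t)\dd B_t
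\end{equation}
is well posed for every initial time and point.
\end{corollary}
\begin{proof}
For equal kernels, \eqref{eq:relation} means $K(t)=K_0\mathrm e^{t(\Lambda+\Gamma)}=\mathrm e^{tA}K_0$, where $A=K_0(\Lambda+\Gamma)K_0^{-1}$. For such a kernel, $\xi=X-g$ solves \eqref{eq:SDE}. Solutions of well-posed martingale problems with locally bounded measurable coefficients are Markov \cite[Chapters~6 and~10]{SV}.
\end{proof}

We now verify tameness for the usual kernels. Away from the origin, only the integrability in Assumption~\ref{ass} is required.

\begin{example}[monotone kernels]
Let $K=k\,\id$, where $k\in L^2_{\rm loc}$ is positive and nonincreasing on $(0,h_0]$. Put $v(h)=\int_0^hk^2\dd r$ and define $h_j$ by $v(h_j)=2^{-j}v(h_0)$. Concavity of $v$ gives $h_{j+1}\le h_j/2$, and (T3) follows from $h_{j+1}k(h_{j+1})^2\le v(h_j)$. Thus $K$ is tame.

This covers every nonzero completely monotone $k\in L^2_{\rm loc}$. If $\mathcal T$ has positive measure, a solution can be Markov only when the Bernstein measure of $k$ is a point mass. In particular, Markovianity fails for the finite sums of two or more exponentials used in multifactor approximations.
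\end{example}

\begin{example}[regular matrix kernels]
Let $K$ be of bounded variation near $0$, with $K(0+)$ invertible. Then $h^{-1}\int_0^hKK^\top\dd r\to K(0+)K(0+)^\top$, so $K$ is tame with $h_j=4^{-j}h_0$ and $h_0$ small. This is the case $H=\frac12$, which the small-time method of \cite{FGW1} does not reach.
\end{example}

\begin{example}[regularly varying kernels]
Let $K_b$ and $K_\sigma$ be diagonal. Suppose that their $i$-th entries are regularly varying at $0$ with indices $H_i^b-\frac12$ and $H_i^\sigma-\frac12$, where
\[
0<H_i^\sigma<H_i^b+\tfrac12,
\]
and that the entries $k_i$ of $K_\sigma$ are monotone near $0$. Karamata's theorem \cite{BGT} gives $\int_0^hk_i^2\dd r\sim hk_i(h)^2/(2H_i^\sigma)$. So (T1) and (T3) hold for $h_j=\theta^jh_0$ with $\theta$ and $h_0$ small. The contribution of the $i$-th entry to the integral in (T2) is regularly varying in $h_j$ with index $H_i^b+\frac12-H_i^\sigma>0$. Hence the pair is tame. Relation \eqref{eq:relation} fails as soon as some $H_i^\sigma\ne\frac12$.

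When $\mathcal T$ has positive measure, this yields the conclusions of \cite[Theorems~1.1 and~1.2]{FGW2}, in the natural filtration of $X$. It removes the H\"older continuity of the coefficients, the condition on the Bernstein measure, the balance condition involving the H\"older exponents, and the restriction $H<1$.
\end{example}

\section{Characterisation for arbitrary kernels}\label{sec:lip}

If $\sigma$ is Lipschitz near a single point, Malliavin calculus can replace Section~\ref{sec:density}, and tameness is not needed. We use the following facts from \cite[Sections~1.2, 1.3 and Theorem~2.1.2]{Nu}.
\begin{itemize}
\item The space $\mathbb D^{1,2}$ is stable under Lipschitz maps and It\^o integration, with the usual chain and commutation rules.
\item An $L^2$-limit of a sequence bounded in $\mathbb D^{1,2}$ lies in $\mathbb D^{1,2}$, and the derivatives converge weakly.
\item (Bouleau--Hirsch) A random vector with components in $\mathbb D^{1,2}$ and a.s.\ invertible Malliavin matrix has an absolutely continuous law.
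\end{itemize}

\begin{theorem}\label{thm:lip}
Let Assumption~\ref{ass} hold, and suppose that $K_b=K_\sigma=K$ is not a.e.\ of the form $\mathrm e^{\,\cdot A}K_0$. Let $0<\eta<t$ and let $x_*$ lie in the support of the law of $X_t$. Assume that on $[t-\eta,t]\times\{|x-x_*|\le\eta\}$ the coefficient $\sigma$ is Lipschitz in $x$, uniformly in time, and satisfies $\sigma\sigma^\top\ge\eta\,\id$. Then $X$ is not Markov at time $t$.
\end{theorem}
\begin{proof}
\textit{Step 1.} Suppose that $E_1=\{0\}$. Lemma~\ref{lem:flag} then gives $K=K_0+J(K\Lambda)$ for some matrices $K_0,\Lambda$, so $K(r)=K_0\mathrm e^{r\Lambda}$. The matrix $K_0$ is invertible because the rows of $K$ are independent, so $K$ has the excluded form. Hence $E_1\ne\{0\}$.

By \eqref{eq:gram} with $q=2$, there are $d+1$ rows $k_\sigma^\psi$ whose germs at $0$ are linearly independent. One of these germs lies outside the span of the germs of the rows of $K$. Append this row to $K$ to obtain a $(d+1)\times d$ kernel $\kappa$. Then
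\[
G(h):=\int_0^h\kappa\kappa^\top\dd r>0\qquad\text{for all }h>0,
\]
and $Y_t=(X_t,Z_t^\psi)$ has the form \eqref{eq:Y} with $\kappa_b=\kappa_\sigma=\kappa$. If $X$ were Markov at time $t$, Lemma~\ref{lem:graph} would place $Y_t$ a.s.\ on the graph of a Borel function, which is a Lebesgue null set. It therefore suffices to find an event of positive probability on which the law of $Y_t$ is absolutely continuous.

\textit{Step 2.} Let $\pi$ be the projection onto the ball $\{|x-x_*|\le\eta\}$, and let $\widetilde\sigma(s,x)=\sigma(s,\pi x)$. Choose $L$ such that, on $[t-\eta,t]$, we have $|\widetilde\sigma|\le L$ and each entry of $\widetilde\sigma$ has Lipschitz constant at most $L/\sqrt{dm}$. Put $v(h)=\int_0^h|K|^2\dd r$. For $t_0\in(t-\eta,t)$, let $\chi_s$ be the indicator of the event that $X$ stays in the ball during $[t_0,s]$. By continuity of $X$, we can choose $t_0$ so that $\P[\chi_t=1]>0$ and $L^2v(t-t_0)\le\frac14$.

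The process $u_s=\big(\sigma^\top(\sigma\sigma^\top)^{-1}b\big)(s,\pi X_s)$ is bounded on $[t_0,t]$. By Girsanov's theorem, $\widetilde B_s=B_s-B_{t_0}+\int_{t_0}^su_r\dd r$ is an $(\F_s)$-Brownian motion on $[t_0,t]$ under an equivalent measure. We work under this measure from now on. Take a jointly measurable version of $\Theta_{t_0}$. Picard iteration, which is a contraction for the norm $\sup_s\|\cdot\|_{L^2(\Omega)}$, gives a solution of
\[
\widetilde X_s=\Theta_{t_0}(s)+\int_{t_0}^sK(s-r)\Sigma_r\dd\widetilde B_r,\qquad\Sigma_r=\widetilde\sigma(r,\widetilde X_r),\qquad s\in[t_0,t].
\]
By locality of the stochastic integral,
\[
\chi_s(X_s-\widetilde X_s)=\chi_s\int_{t_0}^sK(s-r)\,\chi_r\big(\widetilde\sigma(r,X_r)-\Sigma_r\big)\dd\widetilde B_r .
\]
Thus $\sup_s\E[\chi_s|X_s-\widetilde X_s|^2]$ is finite and at most a quarter of itself, so it vanishes. On $\{\chi_t=1\}$, the vector $Y_t$ is therefore the sum of an $\F_{t_0}$-measurable vector and
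\[
\widetilde Y=\int_{t_0}^t\kappa(t-r)\Sigma_r\dd\widetilde B_r .
\]
It remains to show that $\widetilde Y$ has an absolutely continuous law given $\F_{t_0}$. The Picard iterates are measurable functionals of $\Theta_{t_0}$ and $\widetilde B$, and $\widetilde B$ is independent of $\F_{t_0}$. So we may treat $\Theta_{t_0}$ as deterministic.

\textit{Step 3.} Let $D$ be the Malliavin derivative with respect to $\widetilde B$. Denote the Picard iterates by $\widetilde X^i$, with $\widetilde X^0=\Theta_{t_0}$, and put $\Sigma^i_r=\widetilde\sigma(r,\widetilde X_r^i)$. For $s<r$,
\[
D_s\widetilde X^{i+1}_r=K(r-s)\Sigma_s^i+\int_s^rK(r-r')\,D_s\Sigma^i_{r'}\dd\widetilde B_{r'},\qquad|D_s\Sigma^i_r|\le L\,|D_s\widetilde X_r^i|,
\]
and the derivatives vanish for $s>r$. For $h\le t-t_0$, the numbers $e_i=\sup_r\E\int_{t-h}^t|D_s\widetilde X^i_r|^2\dd s$ therefore satisfy $e_0=0$ and $e_{i+1}\le2L^2v(h)+\frac12e_i$. Hence $e_i\le4L^2v(h)$. Passing to the limit, we get $\Sigma_r\in\mathbb D^{1,2}$ and
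\[
\sup_r\E\int_{t-h}^t|D_s\Sigma_r|^2\dd s\le4L^4v(h).
\]
It follows that $\widetilde Y\in\mathbb D^{1,2}$ and $D_s\widetilde Y=\kappa(t-s)\Sigma_s+R_s$, where $R_s=\int_s^t\kappa(t-r)D_s\Sigma_r\dd\widetilde B_r$. Since $\int_0^h|G(h)^{-1/2}\kappa|^2\dd r=d+1$, the It\^o isometry gives
\begin{equation}\label{eq:rest}
\E\int_{t-h}^t|G(h)^{-1/2}R_s|^2\dd s\le4(d+1)L^4v(h)\longrightarrow0\qquad(h\searrow0).
\end{equation}
On the event that the Malliavin matrix of $\widetilde Y$ is singular, there is $\zeta\ne0$ with $\zeta^\top D_s\widetilde Y=0$ for a.e.\ $s$. Given $h$, normalise it so that $\zeta^\top G(h)\zeta=1$. Then
\[
\eta\le\int_{t-h}^t|\zeta^\top\kappa(t-s)\Sigma_s|^2\dd s=\int_{t-h}^t|\zeta^\top R_s|^2\dd s\le\int_{t-h}^t|G(h)^{-1/2}R_s|^2\dd s .
\]
By \eqref{eq:rest} and Markov's inequality, this event has probability zero. The Bouleau--Hirsch criterion completes the proof.
\end{proof}

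The converse in Corollary~\ref{cor:one} does not use tameness, so it applies here too.

\begin{example}[Volterra square-root process]
Let $K\in L^2_{\rm loc}(\R_+)$ be any non-exponential kernel that does not vanish identically near $0$, and let $\sigma>0$. A continuous nonnegative solution of \eqref{eq:CIR} fails to be Markov at every $t>0$ with $\P[X_t>0]>0$. The same holds if the affine drift is replaced by any measurable drift of linear growth. One may take the flat kernel $t^{-1}\mathrm e^{-1/(2t)}$, which \cite{FGW1} treats only for affine drifts.
\end{example}

We end with what remains open. We do not know whether tameness and the local Lipschitz condition can be dropped at the same time. In particular, the time-homogeneous results of \cite{FGW1} include some kernels that are not tame, combined with a non-Lipschitz $\sigma$, and we recover these only when Remark~\ref{rem:holder} applies. For distinct kernels satisfying \eqref{eq:relation}, Proposition~\ref{prop:converse} exhibits one drift with a Markov solution, but we have not classified all such drifts.

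\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{AE} E.~Abi Jaber and O.~El Euch, \emph{Markovian structure of the Volterra Heston model}, Statist. Probab. Lett., 149 (2019), pp.~63--72.
\bibitem{ALP} E.~Abi Jaber, M.~Larsson, and S.~Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab., 29 (2019), pp.~3155--3200.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{DR} J.~Duoandikoetxea and J.~L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math., 84 (1986), pp.~541--561.
\bibitem{EMZ} R.~Eldan, D.~Mikulincer, and A.~Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab., 48 (2020), pp.~2494--2524.
\bibitem{FK} E.~B. Fabes and C.~E. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J., 48 (1981), pp.~845--856.
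\bibitem{F} M.~Friesen, \emph{Regular occupation measures of Volterra processes}, arXiv:2404.05381, 2024.
\bibitem{FGW1} M.~Friesen, S.~Gerhold, and K.~Wiedermann, \emph{Stochastic Volterra equations: failure of the time-homogeneous Markov property}, arXiv:2510.22416, 2025.
\bibitem{FGW2} M.~Friesen, S.~Gerhold, and K.~Wiedermann, \emph{Failure of the Markov property for stochastic Volterra equations}, arXiv:2512.08926, 2025.
\bibitem{HZ} Z.~Hao and X.~Zhang, \emph{Harnack estimates for nondivergence kinetic equations}, arXiv:2609.15534, 2026.
\bibitem{Kr} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{LMM} A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre, and Y.~Zhu, \emph{An Aleksandrov estimate for kinetic equations with rough coefficients}, arXiv:2610.13921, 2026.
\bibitem{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
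\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{Ti} E.~C. Titchmarsh, \emph{The zeros of certain integral functions}, Proc. London Math. Soc. (2), 25 (1926), pp.~283--302.
\end{thebibliography}
\end{footnotesize}

\end{document}
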